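\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Delay-Doppler Channel Estimation at the Identifiability Limit with Almost Linear Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No sequence of length $N$ can identify all delay-Doppler channels with more than $N/2$ paths. The known efficient algorithms stop short of this limit by a factor that grows with $N$, and those of almost linear complexity stop at about $\sqrt N$ paths. We reach the limit. We give one explicit sequence and a deterministic algorithm, the \emph{theta method}, that recovers every channel with $m<N/2$ paths from its noiseless response in $N\log^{O(1)}N$ exact operations. Nothing is assumed about the positions or amplitudes of the paths. The method places the $N^2$ time-frequency shifts of the sequence on an elliptic curve and decodes them as an algebraic-geometry code. A second algorithm handles $m\le(1/2-\eps)N$ paths in adversarial noise, in $N\log^{O(1)}N$ bit operations, at a signal-to-noise ratio polynomial in $N$. It recovers all paths when the positions are random. For arbitrary positions it recovers all but a vanishing fraction, using a random Weil transform of the sequence. A polynomial signal-to-noise ratio is necessary when $m$ is proportional to $N$.
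\end{abstract}

\section{\textbf{Introduction}}\label{Intro}

\IEEEPARstart{A}{ signal} sent between moving terminals arrives as a sum of delayed and Doppler-shifted copies. Before the receiver can use it, the receiver has to find these copies. Two quantities measure a method for doing so: the number of paths it can resolve, and the number of operations it needs. In this paper we obtain the best possible value of the first and, up to logarithmic factors, of the second.

We work in the model of Fish, Gurevich, Hadani, Sayeed, and Schwartz \cite{FGHSS}. Sequences belong to $\mathcal H=\C(\Z_N)$, with its standard norm, and $V=\Z_N\times\Z_N$ is the time-frequency plane. Unless stated otherwise, $N\ge3$ is any integer. We write $e(t)=e^{2\pi it}$, and
\[
[\pi(v)f][n]=e(\omega n/N)\,f[n+\tau],\qquad v=(\tau,\omega)\in V .
\]

\subsection{\textbf{Example: A Crowded Radar Scene}}

A radar sends a sequence of length $N\approx10^6$ toward $m$ scatterers with random ranges and velocities. The flag method of \cite{FGHSS} finds them in $O(mN\log N)$ operations, provided that no two lie on the same shift of a fixed line in $V$. This condition holds with probability about $e^{-m^2/2N}$, so it fails once $m$ is a few thousand. Yet a noiseless echo can determine half a million scatterers. We ask whether they can all be found at roughly the cost of reading the echo.

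\subsection{\textbf{Channel Estimation Problem}}

A \emph{channel} is a function $\alpha:V\to\C$. The points of its support are the \emph{paths}, and their number $m$ is the \emph{sparsity}. When a sequence $S$ of norm one is transmitted, the receiver obtains
\begin{equation}\label{model}
R=\sum_{v\in V}\alpha[v]\,\pi(v)S+\cW,
\end{equation}
where $\cW\in\mathcal H$ is noise. The task is to design $S$ and to compute $\alpha$ from $R$.

There is an obstruction even when $\cW=0$. Any $N+1$ of the sequences $\pi(v)S$ are linearly dependent. If $2m>N$, splitting such a dependence in two gives different channels of sparsity at most $m$ with the same $R$. We call $N/2$ the \emph{identifiability limit}.

\subsection{\textbf{Earlier Methods}}

\emph{Fast methods.} The matched filter takes $O(N^2\log N)$ operations, and the flag method takes $O(mN\log N)$. The cross method of Fish and Gurevich \cite{FG} takes $O(N\log N+m^2)$, and Zachariah's scheme \cite{Z} takes $O(m\log^3N+m^2)$. None of these bounds is almost linear in $N$ much beyond $m=\sqrt N$.

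\emph{Convex optimization.} With explicit sequences, $\ell_1$-minimization recovers every channel with $m\le c\sqrt N$ \cite{PRT,HS}. With a random sequence it recovers every channel with $m\le cN/\log^4N$ \cite{KMR}, and a channel with fixed support and random phases with $m\le cN/\log N$ \cite{PR}. The optimization has $N^2$ unknowns. Moreover, no choice of $S$ lets it recover all channels beyond $m=O(N/\log N)$ \cite{FPRU}.

\emph{Uniqueness.} Lawrence, Pfander, and Walnut \cite{LPW} for prime $N$, and Malikiosis \cite{Ma} for all $N$, found sequences any $N$ of whose shifts are independent. Abreu, Balazs, Holighaus, Luef, and Speckbacher \cite{ABHLS} proved, using the zeros of theta functions, that the periodized Gaussian has this property for odd $N$. For such sequences $R$ determines every channel with $m\le N/2$, but the algorithm this suggests is a search over all supports. On the real line, Vla\v{c}i\'c, Aubel, and B\"olcskei \cite{VAB} showed that a Gaussian probe stably identifies separated paths of density below $1/2$. Their proof uses interpolation in the Bargmann--Fock space.

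\subsection{\textbf{The Fast Identification Problem}}

We know of no earlier polynomial-time algorithm, for any sequence, that recovers all channels with $m\le cN$ for a constant $c>0$. We solve the following stronger problem.

\begin{problem}[\textbf{Fast Identification}]\label{FIP}
Design $S$, and an algorithm of almost linear complexity, that recover every channel of sparsity $m<N/2$.
\end{problem}

\subsection{\textbf{The Theta Method}}

The \emph{theta sequence} is a periodized Gaussian with a small frequency offset:
\begin{equation}\label{S}
S[n]=\frac1{s_N}\sum_{k\equiv n\ (\mathrm{mod}\ N)}e^{-\pi k^2/N}e(k\delta),\qquad \delta=N^{-2},
\end{equation}
where $s_N>0$ makes the norm one.

Let $\cL_d$ be the space of meromorphic functions on the elliptic curve $\C/(\Z+i\Z)$ whose only pole is at $o=(1+i)/2$ and has order at most $d$. Let $x\in\cL_2$ be the Weierstrass function centered at $o$. The theta sequence has the following \emph{curve property}. There are a basis $\{F_n\}$ of $\cL_N$, distinct points $z_v$ on the curve, and numbers $\lambda_v\ne0$, such that
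\begin{equation}\label{curve}
[\pi(v)S][n]=\lambda_vF_n(z_v),\qquad v\in V,\ n\in\Z_N .
\end{equation}
Define a linear functional $\ell$ on $\cL_N$ by $\ell(F_n)=R[n]$. If $\cW=0$, then
\begin{equation}\label{ell}
\ell(F)=\sum_v\alpha[v]\lambda_vF(z_v),\qquad F\in\cL_N .
\end{equation}
Elliptic functions can be multiplied, so we can look for one that annihilates the paths. Put $M=\lfloor(N-1)/2\rfloor$.

\medskip
\underline{\textbf{Theta Algorithm}}
\begin{itemize}
\item[] \textbf{Step 1.} Compute $\ell$ on the monomial basis of $\cL_N$.
\item[] \textbf{Step 2.} Find a nonzero $u\in\cL_{M+1}$, of least pole order, such that $\ell(uh)=0$ for all $h\in\cL_M$.
\item[] \textbf{Step 3.} Find the set $D'=\{v:u(z_v)=0\}$.
\item[] \textbf{Step 4.} Solve $\sum_{v\in D'}\alpha[v]\lambda_vx(z_v)^j=\ell(x^j)$, $0\le j<|D'|$.
\end{itemize}
\medskip

In the next theorem an \emph{operation} is an exact arithmetic operation or comparison. As with the roots of unity in the FFT, values of fixed classical functions (exponential, theta, and Weierstrass) at rational points are also available at unit cost.

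\begin{theorem}[\textbf{Exact recovery}]\label{A}
Let $S$ be the theta sequence and let $\cW=0$. The theta algorithm recovers every channel of sparsity $m<N/2$. It is deterministic, does not need to know $m$, and takes $N\log^{O(1)}N$ operations.
\end{theorem}

This solves Problem \ref{FIP}. For odd $N$, no sequence and no algorithm can handle one more path.

The ingredients have a long history. The action of the Heisenberg group on theta functions is classical \cite{Mu}, and its use for finite Gabor frames is in \cite{ABHLS}. Step 2 is the error-locator step for algebraic-geometry codes \cite{JLJHH,SV}. On the real line, sums of shifted Gaussians can be recovered by Prony's method; see \cite{KP}. That reduction to exponential sums does not survive cyclic shifts, and here the elliptic curve takes its place.

\subsection{\textbf{Solution in the Presence of Noise}}

Like Prony's method, the theta algorithm is ill-conditioned when many paths cluster. For noisy data we use the same sequence with a different algorithm, which works on small cells of $V$ separately. Below, $\rho(g)$ is the Weil operator of $g\in SL_2(\Z_N)$.

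\begin{theorem}[\textbf{Stable recovery}]\label{B}
Fix $0<\eps\le1/4$ and $A>0$. There is $B=B(\eps,A)$ such that the following holds for all large $N$ and all $m\le(1/2-\eps)N$. In each case the receiver reads $O(\log N)$ bits of each entry of $R$, and computes an estimate $\hat\alpha$ deterministically in $N\log^{O(1)}N$ bit operations.
\begin{enumerate}
\item \emph{Random positions.} Transmit the theta sequence $S$, and let $D\subset V$ be a uniformly random set of $m$ points. With probability at least $1-1/N$, for every $\alpha$ supported in $D$ with $\|\alpha\|_2\le1$, and every $\cW$ with $\|\cW\|\le N^{-B}$, the estimate $\hat\alpha$ is supported in $D$ and
\begin{equation}\label{acc}
|\hat\alpha[v]-\alpha[v]|\le N^{-A}
\end{equation}
for all $v\in V$.
\item \emph{Arbitrary positions.} Let $N$ be prime, and let $D\subset V$ be any set of $m$ points. Transmit $\rho(g)\pi(b)S$, where $(g,b)\in SL_2(\Z_N)\times V$ is uniformly random and known to the receiver. For all $\alpha$ and $\cW$ as above, (\ref{acc}) fails at no more than $X$ points $v$, where $X=X(D,g,b)$ satisfies $\E X=O(m/\sqrt{\log N})$.
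\end{enumerate}
The implied multiplicative constants depend only on $\eps$ and $A$.
\end{theorem}

The required signal-to-noise ratio is a power of $N$. When $m$ is proportional to $N$, this cannot be avoided.

\begin{proposition}[\textbf{Necessary SNR}]\label{C}
Let $S$ be any sequence of norm one and $m\le N$. Let the support be a uniformly random $m$-set, the amplitudes be independent signs divided by $\sqrt m$, and $\cW$ be complex white Gaussian noise with $\E\|\cW\|^2=\sigma^2$. If some estimator finds the support with probability at least $1/2$, then $1+\sigma^{-2}\ge2^{-1/N}N^{m/2N}$.
\end{proposition}

We do not determine the best exponent $B$. With few paths and a low signal-to-noise ratio, the matched filter and the flag method remain the appropriate tools.

\subsection{\textbf{Applications to Mobile Communication and GPS}}

Theorem \ref{A} applies to radar as it stands. It also extends to many transmitters. Give user $j\in\{1,\dots,J\}$ the sequence (\ref{S}) with offset $\delta_j=j/(JN^2)$. From the noiseless sum of all the responses, the theta algorithm finds the active users and all their channels in $N\log^{O(1)}(NJ)$ operations, provided that the total number of paths is less than $N/2$ (Subsection \ref{P-users}). The number $J$ of potential users may be any power of $N$.

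A satellite or a mobile user that holds two such sequences can send $S_1+bS_2$, for a data symbol $b$. Each of its paths then counts twice, and $b$ is the ratio of the two recovered channels.

\subsection{\textbf{Where to find what}}

\begin{itemize}
\item \emph{Section \ref{Tools}} lists the facts we use about operators, elliptic functions, and fast algebra.
\item \emph{Section \ref{Design}} states the properties of the theta sequence and the formula behind Step 1.
\item \emph{Section \ref{Local}} describes the algorithm for noisy data and states the lemmas that control it.
\item \emph{Section \ref{Proofs}} contains the proofs.
\end{itemize}

\section{\textbf{Operators, Elliptic Functions, and Fast Algebra}}\label{Tools}

\subsection{\textbf{The Heisenberg and Weil Operators}}

For $a=(\tau_a,\omega_a)$ and $v=(\tau,\omega)$ we have
\begin{equation}\label{heis}
\pi(a)\pi(v)=e(\omega\tau_a/N)\,\pi(a+v).
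\end{equation}
For an odd prime $N$ and $g\in SL_2(\Z_N)$, the Weil operator $\rho(g)$ is unitary. It is a product of a bounded number of Fourier transforms, chirp multiplications, and scalings \cite{FGHSS}. The operator $\rho(g)\pi(v)\rho(g)^{-1}$ equals $\pi(gv)$ times an explicit root of unity.

\subsection{\textbf{Elliptic Functions}}

For the classical facts in this subsection see \cite{WW,Mu}. Let $\Lambda=\Z+i\Z$, and let $|z|_\Lambda$ be the distance from $z$ to $\Lambda$. For $t>0$ the function $\sum_ke^{-\pi tk^2}e(kz)$ has simple zeros at $(1+it)/2+\Z+it\Z$, and no other zeros. For $t=1$ we call it $\vartheta(z)$.

Put $x(z)=\wp(z-o)$ and $y(z)=\wp'(z-o)$. Then $y^2=4x^3-g_2x$, the function $x$ is even, and $y$ is odd. We have $x(z)=x(z')$ exactly when $z'\equiv\pm z$ modulo $\Lambda$. For $d\ge1$ the space $\cL_d$ has dimension $d$, with \emph{monomial basis}
\[
x^j\quad(2j\le d),\qquad x^jy\quad(2j+3\le d).
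\]
We use the theorems of Abel and Riemann--Roch in the following form.
\begin{itemize}
\item[(E1)] A function in $\cL_d$ with pole order exactly $d$ has $d$ zeros $z$, counted with multiplicity, and $\sum(z-o)\in\Lambda$.
\item[(E2)] The functions in $\cL_d$ that vanish at $m<d$ given distinct points, other than $o$, form a space of dimension $d-m$.
\end{itemize}
We also need the estimate
\begin{equation}\label{sigma}
|x(z)-x(z')|\,|z-o|_\Lambda^2\,|z'-o|_\Lambda^2\asymp|z-z'|_\Lambda\,|z+z'|_\Lambda ,
\end{equation}
with absolute constants. It follows from the identity $\wp(s)-\wp(t)=-\sigma(s+t)\sigma(s-t)/(\sigma(s)^2\sigma(t)^2)$, because $|\sigma(s)|e^{-\pi|s|^2/2}$ is $\Lambda$-periodic and comparable to $|s|_\Lambda$.

\subsection{\textbf{Fast Algebra}}

The following algorithms are deterministic.
\begin{itemize}
\item[(F1)] In $O(n\log^2n)$ operations one can evaluate a polynomial of degree at most $n$ at $n$ points, compute the first $n$ weighted power sums of $n$ points, or recover the weights from these sums when the points are distinct \cite{Pan}.
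\item[(F2)] Consider a homogeneous linear system whose matrix is a $2\times2$ array of Hankel blocks of size at most $n$. One can find a nonzero solution, or show that there is none, in $O(n\log^2n)$ operations. Indeed, after reversing the unknowns, each block row says that a window of coefficients of $h_1p_1+h_2p_2$ vanishes, where the polynomials $h_1,h_2$ are known. This is a matrix Hermite--Pad\'e problem of fixed dimension, solved in \cite{BL}.
\item[(F3)] For $b\ge n$, all roots of a monic polynomial of degree $n$, with coefficients of modulus at most $2^b$, can be found within $2^{-b}$ in $O(n\log^5n\log b)$ operations \cite{NR}.
\item[(F4)] One can decide whether a rational polynomial in two real variables takes a positive value on a rational rectangle. The number of bit operations is polynomial in the degree and the input length \cite{Re}.
\end{itemize}

\section{\textbf{Sequence Design: The Theta Sequence}}\label{Design}

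\subsection{\textbf{The Orbit of the Theta Sequence}}

For $n\in\Z_N$ define
\[
\theta_n(z)=\sum_{k\equiv n\ (\mathrm{mod}\ N)}e^{-\pi k^2/N}e(kz),\qquad F_n=\theta_n/\vartheta^N ,
\]
so that $S[n]=\theta_n(\delta)/s_N$. For $v=(\tau,\omega)$ with $0\le\tau,\omega<N$, put
\[
z_v=\delta+\frac{\omega+i\tau}N,\qquad \lambda_v=\frac{e^{-\pi\tau^2/N}e(\tau\delta)\,\vartheta(z_v)^N}{s_N}.
\]

\begin{theorem}\label{T}
The theta sequence has the following properties.
\begin{enumerate}
\item \emph{Offset.} For $1\le j<N$ and any $v_1,\dots,v_j\in V$, not necessarily distinct, $\bigl|\sum_k(z_{v_k}-o)\bigr|_\Lambda\ge N^{-2}$.
\item \emph{Curve.} The $F_n$ form a basis of $\cL_N$, all $\lambda_v$ are nonzero, and (\ref{curve}) holds.
\item \emph{Non-vanishing.} $S[n]\ne0$ for every $n$.
\item \emph{Interpolation.} If $1\le|D|\le M$, then the functions in $\cL_M$ take arbitrary prescribed values at the points $z_v$, $v\in D$.
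\end{enumerate}
\end{theorem}

The proof is in Subsection \ref{P-T}. By Property 1 with $j=2$, the numbers $x(z_v)$, $v\in V$, are distinct.

\subsection{\textbf{Formula for the Functional}}

By Property 3, one FFT gives numbers $q_\omega$ with $R[n]/S[n]=\sum_\omega q_\omega e(\omega n/N)$. This says that $R=\sum_\omega q_\omega\pi(0,\omega)S$: the same $R$ would be produced by a channel with Doppler shifts only. Applying (\ref{ell}) to that channel gives
\begin{equation}\label{synd}
\ell(F)=\sum_{\omega\in\Z_N}q_\omega\lambda_{(0,\omega)}F(z_{(0,\omega)}),\qquad F\in\cL_N .
\end{equation}
Hence the numbers $\ell(x^j)$ and $\ell(x^jy)$ are weighted power sums of $N$ known points.

\section{\textbf{Estimating the Channel on a Cell}}\label{Local}

In this section $D\subset V$ has $m\le(1/2-\eps)N$ points, $\alpha$ is supported in $D$, $\|\alpha\|_2\le1$, and $\|\cW\|\le N^{-B}$. We choose first a small $\gamma=\gamma(\eps)>0$, then a large $C=C(\eps,A)$ for which $\eps C/2$ is an integer at least $\max(4,A+1)$, and then $N$ large. Put
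\[
r^2=C\log N,\quad K=\lfloor2r^2\rfloor,\quad \eta=e^{-\eps r^2},\quad \kappa=e^{\eps r^2/2},\quad B=2+\tfrac32\eps C .
\]
Thus $\eta\kappa=N^{-\eps C/2}$ and $\eta/\kappa=N^{2-B}$.

\subsection{\textbf{Formulas for Local Moments}}

Cut $V$ into $O(N)$ rectangular \emph{cells}, with corners spaced $\lfloor\sqrt N/2\rfloor$ apart in each coordinate. Fix a cell with corner $a=(\tau_a,\omega_a)$. Identify $v=(\tau,\omega)\in\Z^2$ with the point $\zeta=(-\tau+i\omega)/\sqrt N$ of the grid $\cG=\Lambda/\sqrt N$, and let $\zeta$ represent $a+v\in V$. The cell then lies in the unit disc. Let $Z\subset\cG$ be the periodic set of all $\zeta$ that represent points of $D$, and let $Z_r=\{\zeta\in Z:|\zeta|\le r\}$. Put
\[
c_\zeta=\chi_\zeta\,\alpha[a+v],\qquad \chi_\zeta=e\Bigl(\delta\tau-\frac{\omega\tau_a}N-\frac{\tau\omega}{2N}\Bigr).
\]
Define the Hermite functions $\psi_n$ by
\begin{equation}\label{herm}
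e^{-\pi s^2+2\pi sw-\pi w^2/2}=\sum_{n\ge0}(\pi^n/n!)^{1/2}w^n\psi_n(s).
\end{equation}
The receiver forms the \emph{local moments}
\[
\mu_n=s_N\sqrt{2/N}\,\sum_{k\in\Z}[\pi(a)^{-1}R][k]\;e(-\delta k)\,\psi_n(k/\sqrt N).
\]

\begin{lemma}\label{L-mom}
For $n\le2K$, the number $\mu_n$ differs from $(\pi^n/n!)^{1/2}\sum_{\zeta\in Z}c_\zeta\zeta^ne^{-\pi|\zeta|^2/2}$ by at most $N^{1-B}/2$. The moments of all cells can be computed within $N^{-B}$ in $N\log^{O(1)}N$ bit operations.
\end{lemma}

\subsection{\textbf{The Local Estimator}}

For $0\le k\le K$ fix $\beta_k$ between $\frac12((\pi/2)^k/k!)^{1/2}$ and $((\pi/2)^k/k!)^{1/2}$, such that $\beta_kN^{-k/2}$ is a rational number with $\log^{O(1)}N$ bits. Put $\be_z=(\beta_kz^k)_{k=0}^K$, and identify $p\in\C^{K+1}$ with the polynomial $p(z)=p^T\be_z$. Since $\int_\C|z|^{2k}e^{-\pi|z|^2/2}=2\,k!/(\pi/2)^k$ and the monomials are orthogonal,
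\begin{equation}\label{fock}
\|\be_z\|\le e^{\pi|z|^2/4},\qquad \|p\|^2\le2\int_\C|p(z)|^2e^{-\pi|z|^2/2}.
\end{equation}
Consider the symmetric matrix
\[
H=\sum_{\zeta\in Z}c_\zeta e^{-\pi|\zeta|^2/2}\,\be_\zeta\be_\zeta^T .
\]
Its $(k,l)$ entry is the noiseless value of $\mu_n$, $n=k+l$, multiplied by $\beta_k\beta_l(n!/\pi^n)^{1/2}$. This factor is at most $(\binom nk2^{-n})^{1/2}\le1$. By Lemma \ref{L-mom}, the receiver can therefore compute a symmetric matrix $\hat H$, with rational real and imaginary parts, such that in operator norm
\begin{equation}\label{Hhat}
\|\hat H-H\|\le2(K+1)N^{1-B}\le\eta/\kappa .
\end{equation}
For $z\in\C$, let $(\hat p,\hat c(z))$ be the solution of the least squares problem
\begin{equation}\label{apes}
\min_{p\in\C^{K+1},\ c\in\C}\ \|\hat Hp-c\,\be_z\|^2+(\eta/\kappa)^2\|p\|^2\qquad\text{subject to }p(z)=1 .
\end{equation}
The objective is positive definite in $(p,c)$, so the solution is unique. This is a regularized form, in the Bargmann--Fock space, of the APES estimator of Li and Stoica \cite{LS}.

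\medskip
\underline{\textbf{Local Algorithm}} (run on every cell)
\begin{itemize}
\item[] \textbf{Step 1.} Compute $\hat H$.
\item[] \textbf{Step 2.} Starting from the cell, repeatedly halve the sides of each retained rectangle of grid points, down to single points. Retain a rectangle if its convex hull contains a point $z$ with $|\hat c(z)|>8\eta\kappa$. If more than $K$ rectangles are retained at one level, stop and report nothing.
\item[] \textbf{Step 3.} At each retained single point $z$, report the amplitude $\chi_z^{-1}e^{\pi|z|^2/2}\hat c(z)$, rounded within $\eta\kappa$. At unreported points set $\hat\alpha=0$.
\end{itemize}

\subsection{\textbf{Good Cells}}

Call $z\in\C$ \emph{admissible} if $|z|\le1$ and $|z-\zeta|\ge N^{-1/2}$ for all $\zeta\in Z\setminus\{z\}$. Every grid point in the unit disc is admissible.

\begin{definition}[\textbf{Good cell}]
A cell is \emph{good} if $|Z_r|\le2r^2$ and, for every admissible $z$, the Lagrange polynomial $P_z(w)=\prod_{\zeta\in Z_r\setminus\{z\}}\frac{w-\zeta}{z-\zeta}$ satisfies
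\begin{equation}\label{good}
|P_z(w)|\,e^{-\pi|w|^2/4}\le e^{\eps r^2/4-\eps\pi|w|^2/2},\qquad w\in\C .
\end{equation}
\end{definition}

This property depends only on $D$.

\begin{lemma}\label{L-alg}
On any cell, Steps 2 and 3 take $\log^{O(1)}N$ bit operations. On a good cell, the algorithm reports only points of $D$, and (\ref{acc}) holds at every point of the cell.
\end{lemma}

Goodness follows from a few equidistribution conditions. Put $\nu=m/N$ and
\[
f_w(\zeta)=\mathbf 1_{|\zeta|\le r}\,\log\max(|w-\zeta|/r,\ \gamma).
\]
Let $\mathcal F$ consist of $\mathbf 1_{|\zeta|\le r}$ and the functions $f_w$, where $w$ runs over a fixed $\gamma^2r$-net of the disc $|w|\le4r$. We may take $|\mathcal F|=O(\gamma^{-4})$.

\begin{lemma}\label{L-good}
A cell is good if both of the following hold.
\begin{itemize}
\item[(i)] $\bigl|\sum_{\zeta\in Z}f(\zeta)-\nu\int_\C f\bigr|\le\gamma r^2$ for every $f\in\mathcal F$.
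\item[(ii)] $Y(z'):=\sum_{\zeta\in Z\setminus\{z'\}}\log^+\bigl(2\gamma r/|z'-\zeta|\bigr)\le\gamma r^2$ for every $z'\in\cG$ with $|z'|\le2$.
\end{itemize}
\end{lemma}

The threshold $1/2$ enters here. A polynomial with zeros of density $\nu$ grows like $e^{\nu\pi|w|^2/2}$. Each of the two vectors $\be_\zeta$ in $H$ receives half of the Gaussian weight, namely $e^{-\pi|w|^2/4}$, and this dominates exactly when $\nu<1/2$.

\section{\textbf{Proofs}}\label{Proofs}

\subsection{\textbf{Proof of Theorem \ref{T}}}\label{P-T}

\subsubsection{\textbf{Offset}}
The sum lies in $j\delta-j(1+i)/2+\Lambda/N$. If $j/2\notin\Z/N$, its imaginary part is at distance at least $1/(2N)$ from $\Z$. Otherwise its real part lies in $j/N^2+\Z/N$, which is at distance at least $N^{-2}$ from $\Z$ because $1\le j<N$.

\subsubsection{\textbf{Curve}}
For integers $\tau,\omega$, replacing $k$ by $k+\tau$ in the series for $\theta_{n+\tau}$ gives
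\begin{equation}\label{shift}
e(\omega n/N)\,\theta_{n+\tau}(z)=e^{-\pi\tau^2/N}e(\tau z)\,\theta_n\Bigl(z+\frac{\omega+i\tau}N\Bigr).
\end{equation}
In particular, $\theta_n(z+1)=\theta_n(z)$ and $\theta_n(z+i)=e^{\pi N}e(-Nz)\theta_n(z)$. The function $\vartheta^N$ satisfies the same two identities, so $F_n\in\cL_N$. The $\theta_n$ have disjoint sets of Fourier frequencies. Hence the $F_n$ are independent and form a basis. By Property 1 with $j=1$ we have $\vartheta(z_v)\ne0$, so $\lambda_v\ne0$. Setting $z=\delta$ in (\ref{shift}) gives (\ref{curve}).

\subsubsection{\textbf{Non-vanishing}}
We have
\[
\theta_n(\delta)=e^{-\pi n^2/N}e(n\delta)\sum_{l\in\Z}e^{-\pi Nl^2}e\bigl(l(N\delta+in)\bigr).
\]
The last sum can vanish only if $N\delta\in1/2+\Z$. But $N\delta=1/N\le1/3$.

\subsubsection{\textbf{Interpolation}}
The kernel of the evaluation map $\cL_M\to\C^D$ has dimension $M-|D|$. For $|D|<M$ this is (E2). For $|D|=M$, a nonzero element of the kernel would have pole order $M$ and exactly the zeros $z_v$, $v\in D$. By (E1) this contradicts Property 1. So the map has rank $|D|$.

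\subsection{\textbf{Proof of Theorem \ref{A}}}

Let $D$ be the support of $\alpha$, so $m=|D|\le M$. By (\ref{ell}) and the interpolation property, $R=0$ only if $\alpha=0$. We may thus assume $m\ge1$. We treat the four steps in turn.

\textbf{Step 1.} By (\ref{synd}) and (F1), this step takes $O(N\log^2N)$ operations.

\textbf{Step 2.} For $u\in\cL_{M+1}$ and $h\in\cL_M$ we have $uh\in\cL_N$, and
\[
\ell(uh)=\sum_{v\in D}\alpha[v]\lambda_vu(z_v)h(z_v).
\]
By the interpolation property, this vanishes for all $h$ if and only if $u(z_v)=0$ for all $v\in D$. By (E1) and the offset property, no nonzero function in $\cL_m$ vanishes at these points. By (E2), some nonzero function in $\cL_{m+1}$ does. So the function $u$ of Step 2 has pole order $m+1$. Its zeros are the $z_v$, $v\in D$, and one more point $z_*$, with $z_*-o\equiv-\sum_{v\in D}(z_v-o)$.

To compute it, write $u=u_0(x)+u_1(x)y\in\cL_d$, with polynomials $u_0,u_1$, and let $h$ run over the monomial basis of $\cL_M$. The resulting system has four Hankel blocks. Their entries are $\ell(x^{j+k})$, $\ell(x^{j+k}y)$, and $\ell(x^{j+k}(4x^3-g_2x))$. A binary search on $d$, using (F2), finds $u$ in $O(N\log^3N)$ operations.

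\textbf{Step 3.} We must avoid testing all $N^2$ points. The function
\[
u(z)u(-z)=u_0(x)^2-(4x^3-g_2x)\,u_1(x)^2
\]
is a polynomial of degree $m+1$ in $x$. Its roots are $x(z_*)$ and the $x(z_v)$, $v\in D$. By the offset property, all these points are at distance at least $N^{-2}$ from $o$, so the roots have modulus $O(N^4)$. After making the polynomial monic, apply (F3) with $b=O(N\log N)$. This gives every root within $cN^{-2}$, for a small absolute constant $c$, in $N\log^{O(1)}N$ operations.

Let $\xi$ be an approximate root, and write $\xi=x(z')$. If $\xi$ approximates $x(z_v)$, then by (\ref{sigma}) one of $\pm z'$ is within $1/(5N)$ of $z_v$.

We locate $z'$, up to sign, by successive refinement. Put $t(z)=\min(|z-z'|_\Lambda,|z+z'|_\Lambda)$ and $s=|2z'|_\Lambda$. By (\ref{sigma}), the computable quantity $|z-o|_\Lambda^2|x(z)-\xi|$ is comparable to $t(z)(t(z)+s)$, times a factor independent of $z$. Minimize it over a rational net that avoids $o$ and has a point within $h$ of $z'$ or of $-z'$. The minimizer satisfies $t(t+s)=O(h(h+s))$, and hence $t=O(h)$. So a net of mesh $h/2$, with $O(1)$ points around this minimizer, serves for the next round. After $O(\log N)$ rounds we know $\pm z'$ within $1/(5N)$.

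Round both signs to the nearest point $z_v$. These points are spaced $1/N$ apart, so we obtain at most $2(m+1)$ candidates, which include all of $D$. Do the same for $z_*$, computed from the sum of the zeros, if it is a grid point: it is already among the candidates, since $x(z_*)$ is one of the roots. Evaluate $u$ at the candidates by (F1), and keep its zeros. This gives $D'$, with $D\subset D'$ and $|D'|\le m+1$.

\textbf{Step 4.} For $j<|D'|\le M+1$ we have $x^j\in\cL_N$, so by (\ref{ell}) the true amplitudes solve the system. The nodes $x(z_v)$ are distinct. Hence the solution is unique, and (F1) finds it in $O(N\log^2N)$ operations. This proves Theorem \ref{A}.

\subsection{\textbf{Verification of the Multi-User Statement}}\label{P-users}

By (\ref{shift}), a path $(\tau,\omega)$ of user $j$ corresponds to the point $\delta_j+(\omega+i\tau)/N$ on the same curve, with the same functions $F_n$. Distinct such points are at distance at least $1/(JN^2)$. A nonempty sum of fewer than $N$ offsets lies in $[1/(JN^2),(N-1)/N^2]$. So the offset property holds with $1/(JN^2)$ in place of $N^{-2}$, and the interpolation property follows as before. Step 1 is unchanged. The rest of the proof of Theorem \ref{A} applies with accuracy $(JN)^{-O(1)}$ in Step 3.

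\subsection{\textbf{Proof of Lemma \ref{L-mom}}}

\textbf{Step 1.} \emph{The noiseless moments.} By (\ref{heis}) and (\ref{S}), the noiseless part of $s_N[\pi(a)^{-1}R][k]\,e(-\delta k)$ is
\[
\sum_{\tau\in\Z}\ \sum_{\omega\in\Z_N}\alpha[a+(\tau,\omega)]\,e\Bigl(\delta\tau-\frac{\omega\tau_a}N\Bigr)e(\omega k/N)\,e^{-\pi(k+\tau)^2/N}.
\]
Multiply by the left side of (\ref{herm}) at $s=k/\sqrt N$, and sum over $k\in\Z$. Poisson summation replaces the sum over $k$ by an integral, and lets $\omega$ run over $\Z$. With $p=\tau/\sqrt N$, $q=\omega/\sqrt N$, and $\zeta=-p+iq$, the integral is
\[
\sqrt N\int_{\mathbb R}e^{2\pi iqs-\pi(s+p)^2-\pi s^2+2\pi sw-\pi w^2/2}\,ds=\sqrt{N/2}\;e^{-i\pi pq}\,e^{\pi w\zeta-\pi|\zeta|^2/2}.
\]
The total is therefore $\sqrt{N/2}\sum_{\zeta\in Z}c_\zeta e^{\pi w\zeta-\pi|\zeta|^2/2}$. All sums converge absolutely and locally uniformly in $w$. Comparing coefficients of $w^n$ gives the stated noiseless value of $\mu_n$.

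\textbf{Step 2.} \emph{The noise.} The left side of (\ref{herm}) has modulus $e^{-\pi(s-\operatorname{Re}w)^2+\pi|w|^2/2}$. Cauchy's estimate on $|w|=\sqrt{n/\pi}$, together with Stirling's bound, gives
\begin{equation}\label{psi}
|\psi_n(s)|\le2(n+1)^{1/4}\exp\bigl(-\pi\max(|s|-\sqrt{n/\pi},\,0)^2\bigr).
\end{equation}
Also $s_N\le\sum_ke^{-\pi k^2/N}\le2\sqrt N$. So the noise changes $\mu_n$ by $O(\sqrt N\,(n+1)^{3/4})\|\cW\|\le N^{1-B}/2$.

\textbf{Step 3.} \emph{The cost.} By (\ref{psi}), the terms with $|k|>\sqrt N\log N$ contribute less than any power of $1/N$. We have
\[
[\pi(a)^{-1}R][k]=e(-\omega_a(k-\tau_a)/N)\,R[k-\tau_a].
\]
For fixed $n$ and $\tau_a$, the frequencies $\omega_a$ form an arithmetic progression of length $O(\sqrt N)$. The corresponding moments are thus given by one chirp $z$-transform, that is, one convolution of length $O(\sqrt N\log N)$. There are $O(K\sqrt N)$ such convolutions, and $O(\log N)$ bits of precision suffice.

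\subsection{\textbf{Proof of Lemma \ref{L-alg}}}

\textbf{Step 1.} \emph{On a good cell, for every admissible $z$,}
\begin{equation}\label{point}
|\hat c(z)-c(z)|\le7\eta\kappa ,
\end{equation}
\emph{where $c(z)=c_ze^{-\pi|z|^2/2}$ for $z\in Z$, and $c(z)=0$ otherwise.}

The polynomial $P=P_z$ has degree at most $K$, and $P(z)=1$. By (\ref{fock}) and (\ref{good}),
\[
\|P\|\le(2/\eps)^{1/2}e^{\eps r^2/4}\le\kappa .
\]
Since $P$ vanishes on $Z_r\setminus\{z\}$ and $|c_\zeta|\le1$, the same two bounds give
\[
\|HP-c(z)\be_z\|\le\sum_{\zeta\in\cG,\ |\zeta|>r}e^{\eps r^2/4-\eps\pi|\zeta|^2/2}\le O(N/\eps)\,e^{-5\eps r^2/4}\le\eta .
\]
Here we used $\pi/2>3/2$, the fact that $\cG$ has $N$ points per unit area, and $\eps C\ge8$. By (\ref{Hhat}), $\|\hat HP-c(z)\be_z\|\le2\eta$.

The pair $(P,c(z))$ is feasible in (\ref{apes}) and has objective value at most $5\eta^2$. Hence the minimizer satisfies
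\[
\|\hat H\hat p-\hat c(z)\be_z\|\le\sqrt5\,\eta,\qquad\|\hat p\|\le\sqrt5\,\kappa .
\]
Because $\hat H$ is symmetric and $\hat p^T\be_z=P^T\be_z=1$,
\[
\hat c(z)-c(z)=\hat p^T\bigl(\hat HP-c(z)\be_z\bigr)-P^T\bigl(\hat H\hat p-\hat c(z)\be_z\bigr).
\]
The right side has modulus at most $3\sqrt5\,\eta\kappa<7\eta\kappa$.

\textbf{Step 2.} \emph{The search is correct on a good cell.} Suppose that a rectangle of grid points contains no point of $Z$. Every $z$ in its convex hull is then at distance at least $N^{-1/2}$ from $Z$. So $z$ is admissible and $c(z)=0$, and by (\ref{point}) the rectangle is not retained. Consequently at most $|Z_r|\le K$ rectangles are retained at each level, and only points of $D$ are reported.

A grid point $z$ with $|\hat c(z)|>8\eta\kappa$ is reported, since every rectangle containing it is retained. At a reported point the error is at most $(7e^{\pi/2}+1)\eta\kappa$. At an unreported point it is at most $15e^{\pi/2}\eta\kappa$. Both are below $N^{-A}$, because $\eta\kappa\le N^{-A-1}$.

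\textbf{Step 3.} \emph{The cost.} Write $z=(-\tau+i\omega)/\sqrt N$, with real variables $\tau,\omega$. The Lagrange equations for (\ref{apes}) form a linear system of size $O(K)$ that is invertible for every $z$. By the choice of $\beta_k$, its entries are polynomials in $\tau,\omega$ of degree $O(K)$, with coefficients in $\mathbb Q(i)$ of $\log^{O(1)}N$ bits. Cramer's rule gives $\hat c=Q_1/Q_2$, where the polynomials $Q_1,Q_2$ are computed in $\log^{O(1)}N$ bit operations and $Q_2$ never vanishes. A rectangle is tested by applying (F4) to $|Q_1|^2-(8\eta\kappa)^2|Q_2|^2$. The stopping rule limits the number of tests to $O(K\log N)$.

\subsection{\textbf{Proof of Lemma \ref{L-good}}}

The implied constants in this proof are absolute. By (i), $|Z_r|\le(\pi/2+\gamma)r^2\le2r^2$. Put $\Phi(w)=\sum_{\zeta\in Z}f_w(\zeta)$, and
\[
I(w)=\int_{|\zeta|\le r}\log\frac{|w-\zeta|}r=
\begin{cases}\pi(|w|^2-r^2)/2,&|w|\le r,\\ \pi r^2\log(|w|/r),&|w|\ge r.\end{cases}
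\]
In both cases $I(w)\le\pi(|w|^2-r^2)/2$. The function $f_w(\zeta)$ is Lipschitz in $w$ with constant $1/(\gamma r)$, and $\int f_w=I(w)+O(\gamma^2r^2)$. So (i) extends from the net to the disc:
\begin{equation}\label{pot}
\Phi(w)=\nu I(w)+O(\gamma r^2),\qquad|w|\le4r .
\end{equation}

\textbf{Step 1.} \emph{The denominator of $P_z$.} Let $z$ be admissible, and let $z'$ be a nearest grid point. For $\zeta\in Z\setminus\{z\}$ we have $|z-\zeta|\ge N^{-1/2}>|z-z'|$. Hence $\zeta\ne z'$ and $|z'-\zeta|\le2|z-\zeta|$. For $\zeta\in Z_r\setminus\{z\}$ it follows that
\[
\log\frac{|z-\zeta|}r=f_z(\zeta)-\log^+\frac{\gamma r}{|z-\zeta|}\ge f_z(\zeta)-\log^+\frac{2\gamma r}{|z'-\zeta|}.
\]
Sum over $\zeta$, noting that $f_z(z)<0$. By (ii) and (\ref{pot}),
\begin{equation}\label{den}
\sum_{\zeta\in Z_r\setminus\{z\}}\log\frac{|z-\zeta|}r\ge\Phi(z)-Y(z')\ge-\frac{\nu\pi r^2}2-O(\gamma r^2).
\end{equation}

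\textbf{Step 2.} \emph{The numerator.} For $|w|\le4r$,
\[
\sum_{\zeta\in Z_r\setminus\{z\}}\log\frac{|w-\zeta|}r\le\Phi(w)+\log\frac1\gamma\le\frac{\nu\pi(|w|^2-r^2)}2+O(\gamma r^2).
\]
Subtracting (\ref{den}) gives $\log|P_z(w)|\le\nu\pi|w|^2/2+O(\gamma r^2)$. Since $\nu\le1/2-\eps$, this implies (\ref{good}) when $\gamma$ is a small enough multiple of $\eps$.

For $|w|=tr$ with $t>4$, each term of the numerator sum is at most $\log(t+1)$. Hence
\[
\log|P_z(w)|\le r^2\bigl(2\log(t+1)+\pi/4+O(\gamma)\bigr)\le\pi|w|^2/8 .
\]
This implies (\ref{good}) because $\eps\le1/4$.

\subsection{\textbf{Proof of Theorem \ref{B}}}

The complexity bound follows from Lemmas \ref{L-mom} and \ref{L-alg}. It remains to estimate how often cells are good.

In both cases below, each of the $m$ points will be uniformly distributed on $V$. The disc $|\zeta|\le2r$ contains at most one representative of each point. So for $f$ supported in this disc, $\sum_{\zeta\in Z}f(\zeta)$ is a sum of $m$ identically distributed terms. Its mean is $\nu N^{-1}\sum_\cG f$, and the second moments of the terms add up to $\nu N^{-1}\sum_\cG f^2$. For $f\in\mathcal F$ the terms are bounded by $O_\gamma(1)$, the mean is $\nu\int f+o(1)$, and the second moments add up to $O_\gamma(\nu r^2)$.

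\subsubsection{\textbf{Random Positions}}
By \cite[Theorem 4]{Ho}, exponential moments for sampling without replacement are at most those for independent sampling. Bernstein's inequality therefore shows that (i) fails on a given cell with probability $O_\gamma(e^{-c_\gamma r^2})$, where $c_\gamma>0$ depends only on $\gamma$. For (ii),
\[
\E e^{Y(z')}\le\Bigl(1+\frac1{N^2}\sum_{\zeta\in\cG,\ 0<|\zeta|\le2\gamma r}\frac{2\gamma r}{|\zeta|}\Bigr)^m\le e^{O(\gamma^2r^2)} .
\]
So $Y(z')>\gamma r^2$ has probability at most $e^{-\gamma r^2/2}$ for small $\gamma$. There are $O(N)$ cells, and $O(N)$ points $z'$ for each. For $C$ large, all cells are good with probability at least $1-1/N$. Lemma \ref{L-alg} now gives Part 1.

\subsubsection{\textbf{Arbitrary Positions}}
The receiver applies $\rho(g)^{-1}$. The result has the form (\ref{model}) for the theta sequence, with noise of the same norm. Each path $v$ is moved to $g^{-1}v+b$, and its amplitude is multiplied by a known phase. The receiver runs the local algorithm, discards the output of every cell that reports more than $r$ points, and undoes the change of coordinates.

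Since $N$ is prime, $SL_2(\Z_N)$ is transitive on nonzero vectors. So any two distinct paths are moved to a uniformly random pair of distinct points. The terms of $\sum_{\zeta\in Z}f(\zeta)$ then have nonpositive covariances, and
\begin{equation}\label{var}
\operatorname{Var}\sum_{\zeta\in Z}f(\zeta)\le\nu N^{-1}\sum_\cG f^2 .
\end{equation}
Let $n_0$ be the number of points of $Z$ with $|\zeta|\le3$. By (\ref{var}), $\E n_0^2=O(\nu)$. Call a cell \emph{regular} if it satisfies (i) and the following conditions.
\begin{itemize}
\item[(a)] $\sum_{\zeta\in Z,\ |\zeta|>3}\log^+(6\gamma r/|\zeta|)\le\gamma r^2/2$.
\item[(b)] $n_0\le r$.
\item[(c)] The points of $Z$ with $|\zeta|\le3$ are at mutual distance at least $1/r$.
\end{itemize}

\textbf{Step 1.} \emph{A given cell is irregular with probability $O_\gamma(\nu/r^2)$.} For (i) and (a), use (\ref{var}) and Chebyshev's inequality. The sum in (a) has mean $O(\gamma^2r^2)\le\gamma r^2/4$ and variance $O(\nu r^2)$. For (b), use $\E n_0^2=O(\nu)$. For (c), there are $O(N^2/r^2)$ close pairs of grid points in the disc, and each is occupied with probability $O(m^2/N^4)$.

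\textbf{Step 2.} \emph{A regular cell is good.} Let $z'\in\cG$ with $|z'|\le2$. If $|\zeta|>3$, then $|z'-\zeta|\ge|\zeta|/3$. By (a), these points contribute at most $\gamma r^2/2$ to $Y(z')$. By (c), at most one of the other points is closer than $1/(2r)$ to $z'$, and it contributes at most $\log(2\gamma r\sqrt N)\le\log N$. By (b), the rest contribute at most $r\log(4r^2)$. So (ii) holds when $C\ge4/\gamma$ and $N$ is large, and Lemma \ref{L-good} applies.

\textbf{Step 3.} \emph{Counting errors.} A regular cell reports at most $n_0\le r$ points, so its output is kept, and (\ref{acc}) holds throughout it. An irregular cell contains at most $n_0$ paths and contributes at most $r$ reports. Let $X$ be the sum of $n_0+r$ over the irregular cells. By Step 1 and the Cauchy--Schwarz inequality,
\[
\E X\le O_\gamma(N)\Bigl(\sqrt{\nu\cdot\nu/r^2}+r\cdot\nu/r^2\Bigr)=O_\gamma(m/r).
\]
Since $r^2=C\log N$, this proves Part 2, and Theorem \ref{B}.

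\subsection{\textbf{Proof of Proposition \ref{C}}}

Because the signs are independent, the noiseless part of $R$ has mean energy one. The capacity formula for the Gaussian channel bounds the mutual information between the support and $R$ by $N\log(1+\sigma^{-2})$. By Fano's inequality, this information is at least $\frac12\log\binom{N^2}m-\log2$; see \cite{CT} for both facts. Finally, $\binom{N^2}m\ge(N^2/m)^m\ge N^m$. Comparing the two bounds gives the proposition.

\end{document}
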